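# A short proof that string field Hamiltonians generate topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuji, Manabe and Watabiki attached cubic string field Hamiltonians to the curves $p(x)^2y^2=q(x)^2\sigma(x)$ and showed that their Schwinger–Dyson equations are solved by topological recursion. We give one short proof for both of their families of Hamiltonians. Completing a square turns the equations into the statement that certain functions have no poles in a disc. The recursion cancels exactly those poles, which gives existence. Two solutions would first differ by a holomorphic differential with zero $A$-periods, which gives uniqueness.

## 1. Known results and what is new

The theorem below is due to Fuji, Manabe and Watabiki [1], who treated special cases in [2]. To my knowledge, theirs is the only proof in this generality.

For each of two Hamiltonians, they commute the Hamiltonian through $n$ string operators and extract connected equations. They then solve these by Eynard's contour method [3]. This requires an explicit solution for the annulus and remainder functions at every order. For an odd number of branch points, the cases $n=1$, $2$, $3$ and $n\ge4$ are derived separately, and $n=3$ needs a special three-variable identity.

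What is new here is the proof, which has three simplifications.

1. One operator identity covers both Hamiltonians and absorbs all their exceptional terms. The equations for all $(g,n)$ then follow at once from the Leibniz rule.
2. We expand in the region $|x|<|x_i|$, where $x_i$ are the spectator variables. No difference quotients or remainder functions appear.
3. We verify the solution and prove uniqueness by a linear argument. The annulus equation never has to be solved. This also checks that the output of the recursion satisfies the equations, whereas [1] argues from the equations to the recursion.

Several ingredients have precedents. The link between string field Hamiltonians and Virasoro constraints goes back to Ishibashi–Kawai, Jevicki–Rodrigues and Ambjørn–Watabiki [4]. In particular, Jevicki and Rodrigues factor matrix model Hamiltonians as in Lemma 1. Reading the recursion as a cancellation of poles is the idea behind abstract loop equations [5]. Guo and Zhang [6] derive Virasoro constraints from the recursion under restrictions on the poles of $y$.

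We assume none of these results. The main text uses classical facts about compact Riemann surfaces and, as [1] does, the symmetry of the recursion's differentials [7]. The appendix proves that symmetry too, so no theorem about topological recursion is imported.

## 2. The theorem

### Hamiltonians

Fix $e\in\{1,2\}$, an integer $s\ge0$, and finite sums

$$p(x)=\sum_{k\ge0}p_kx^k\neq0,\qquad \Delta(x)=\sum_{k\in\mathbb Z}\tau_kx^{k-1/e},\qquad K(x)=\sum_{k\ge1}\kappa_kx^{-k}$$

such that

$$\deg\Delta=s+1/e,\qquad \deg p\le s+2/e,\qquad \Delta^2-pK\in\mathbb C[x].\tag{1}$$

Let $\Psi_\ell,\Psi_\ell^\dagger$ be bosonic operators with $[\Psi_\ell,\Psi^\dagger_{\ell'}]=\delta_{\ell\ell'}$ for $\ell,\ell'\ge1$. Operators with index $\le0$ are zero. Write $\hbar$ for the string coupling, and define

$$\begin{aligned}-H={}&\hbar\sum_{\ell'=\ell_1+\ell_2-e(k-2)}p_k\,\ell'\,\Psi^\dagger_{\ell_1}\Psi^\dagger_{\ell_2}\Psi_{\ell'}+\frac{\hbar}{e^2}\sum p_k\,\ell\ell'\,\Psi^\dagger_{\ell+\ell'+e(k-2)}\Psi_\ell\Psi_{\ell'}\\
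&+2\sum\tau_k\,\ell'\,\Psi^\dagger_{\ell'+e(k-1)-1}\Psi_{\ell'}+\frac1{e^2}\sum_{\ell+\ell'=1-e(k-1)}\tau_k\,\ell\ell'\,\Psi_\ell\Psi_{\ell'}\\
&+\frac e\hbar\sum k\,\kappa_k\Psi_{ek}+(e-1)\frac\hbar8\left(p_0\Psi_1^2\Psi_2+p_1\Psi_2+2p_0\Psi_4\right).\end{aligned}\tag{2}$$

The sums run over $k$ and over positive $\ell,\ell',\ell_1,\ell_2$.

If $\tau_k=0$ for $k<0$, then $e=1$ gives the $W^{(3)}$-type Hamiltonian of [1, Definition 3.1], and $e=2$ gives the two-reduced one of [1, Definition 4.1]. The fourth sum is then $\tau_0\Psi_1^2$ or $\tau_0\Psi_1\Psi_2$. The last condition in (1) is the constraint imposed there on the $\kappa_k$. Allowing $k<0$ gives the more general Hamiltonians of [1, Appendix A].

### States and equations

The Schwinger–Dyson equation for a linear functional $\langle\cdot\rangle$ on Fock space says that it vanishes on the image of $H$. As in [1], the formal limit $\lim_{t\to\infty}\langle\mathrm{vac}|\exp(-tH)$ enters only through this equation.

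Let $Z(u)$ be the value of the functional on $\exp(\sum u_\ell\Psi_\ell^\dagger)|\mathrm{vac}\rangle$. On this vector $\Psi_\ell$ acts as $u_\ell$, and $\Psi_\ell^\dagger$ acts as $\partial_\ell=\partial/\partial u_\ell$. So the equation reads

$$HZ=0,$$

where we make these substitutions in (2) and put all $u$'s on the left. Colons denote the same ordering.

Let $\Lambda$ be the set of positive integers if $e=1$, and of odd positive integers if $e=2$. A *state* is a formal series

$$Z=\exp\mathcal F,\qquad \mathcal F=\sum_{g\ge0,\ n\ge1}\hbar^{2g-2+n}\mathcal F_{g,n},$$

with $\mathcal F_{g,n}$ homogeneous of degree $n$ in $(u_\ell)_{\ell\in\Lambda}$. Put

$$\phi(x)=\sum_{\ell\in\Lambda}x^{-\ell/e-1}\partial_\ell,\qquad a(x)=\frac1{2e}\sum_{\ell\in\Lambda}\ell\,u_\ell\,x^{\ell/e-1},\qquad \Omega(x,x')=\frac{e-1}{4\sqrt x\sqrt{x'}\,(\sqrt x+\sqrt{x'})^2}.$$

The connected amplitudes are $f_{g,n}=\phi(x_1)\cdots\phi(x_n)\mathcal F_{g,n}$. Following [1], set

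$$y=F_{0,1}=f_{0,1}+\Delta/p,\qquad F_{0,2}=f_{0,2}+\Omega,\qquad F_{g,n}=f_{g,n}\ \text{ otherwise},$$

with $1/p$ expanded at infinity. Let $[\,\cdot\,]_-$ keep the negative powers of $x$, and define

$$T(x)=\sum_mT_mx^{-m}=\hbar p\,\big({:}(\phi+a)^2{:}+\Omega(x,x)\big)+2\Delta\,(\phi+a)+K/\hbar .$$

The *separated* Schwinger–Dyson equations are $[T(x)]_-Z=0$. Section 6 matches this notation with that of [1]. Their leading order at $u=0$ is the *planar equation*

$$[\,pf_{0,1}^2+2\Delta f_{0,1}\,]_-+K=0.\tag{3}$$

### Topological recursion

Let $\sigma$ be monic and squarefree of degree $2h+2/e$, with $h\ge0$. Let $\Sigma$ be the compact curve $w^2=\sigma(x)$, with involution $z\mapsto\bar z$. "Even" and "odd" refer to this involution, and $\alpha$ ranges over the finite ramification points.

Join the branch points in pairs by $h+1$ disjoint cuts, the last ending at $\infty$ if $e=2$. The first sheet is the one where $w\sim x^{h+1/e}$, and all expansions at infinity are taken there. The cycles $A_1,\dots,A_h$ encircle the first $h$ cuts. Let $B$ be the symmetric bidifferential with zero $A$-periods whose only pole is $dt\,dt'/(t-t')^2$ on the diagonal.

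Let $y=qw/p$ with $q$ a nonzero polynomial. Starting from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, the Chekhov–Eynard–Orantin recursion is

$$\omega_{g,n+1}(z_0,z_I)=\sum_\alpha\operatorname*{Res}_{z=\alpha}\frac{\int_{\bar z}^zB(\cdot,z_0)}{4y\,dx}\Big[\omega_{g-1,n+2}(z,\bar z,z_I)+{\sum}'\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\bar z,z_{I_2})\Big].\tag{4}$$

Here $I=\{1,\dots,n\}$. The inner sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and the prime omits terms containing $\omega_{0,1}$. Terms of negative genus are zero.

As in [1], we assume that $dx$ and $dy$ have no common zero. Since $y$ is odd, this says that **$dx/y$ is holomorphic at each $\alpha$**. Poles of $y$ at $\alpha$ are allowed.

Call a state *regular* if the following holds for all $(g,n)\neq(0,1)$. The series $f_{g,n}$ converges near infinity, and $F_{g,n}$ continues holomorphically in $x_1$ to the complement of the cuts, with zero $A$-periods. The other variables are held fixed and large on the first sheet.

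> **Theorem.**
>
> **(a) Spectral curve.** The solutions of (3) are given by
> $$(py)^2=\Delta^2-pK+pc,\qquad py\sim\Delta,$$
> where $c$ is any polynomial of degree less than $s$. The right side is a polynomial of degree $2s+2/e$. Factoring it as $q^2\sigma$ gives $y=q\sqrt\sigma/p$, with $\deg q=s-h$.
>
> Fix such a solution with $\sigma\ne1$ and with no common zero of $dx$ and $dy$.
>
> **(b) Existence.** The recursion (4) and the formula
> $$\omega_{g,n}=\Big(F_{g,n}+\frac{\delta_{g,0}\,\delta_{n,2}}{(x_1-x_2)^2}\Big)dx_1\cdots dx_n\tag{5}$$
> define a regular state. It satisfies the separated equations and $HZ=0$.
>
> **(c) Uniqueness.** If $q$ has no zero on the cuts, this is the only regular solution of the separated equations with the given $y$.

## 3. Completing the square

**Lemma 1.** *Every state satisfies $-HZ=\sum_{m\ge1}em\,u_{em}\,T_mZ$. In particular, the separated equations imply $HZ=0$.*

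*Proof.* Let $m\ge1$ and $\ell'=em$. Take the coefficient of $x^{-m}$ in the six terms $\hbar p\phi^2$, $2\hbar pa\phi$, $2\Delta\phi$, $2\Delta a$, $K/\hbar$ and $\hbar p(a^2+\Omega)$. With $\ell,\ell_1,\ell_2\in\Lambda$, this gives

$$\begin{aligned}T_m={}&\hbar\sum_{\ell'=\ell_1+\ell_2-e(k-2)}p_k\,\partial_{\ell_1}\partial_{\ell_2}+\frac\hbar e\sum p_k\,\ell u_\ell\,\partial_{\ell+\ell'+e(k-2)}\\
&+2\sum\tau_k\,\partial_{\ell'+e(k-1)-1}+\frac1e\sum_{\ell+\ell'=1-e(k-1)}\tau_k\,\ell u_\ell\\
&+\frac{\kappa_m}\hbar+(e-1)\frac{\hbar}{16}\big((p_0u_1^2+p_1)\delta_{m,1}+p_0\delta_{m,2}\big).\end{aligned}$$

Multiply by $\ell'u_{\ell'}$ and sum over $m$. For $e=1$ the result is (2), term by term.

For $e=2$, derivatives of even index kill $Z$. So only even $\ell'$ survives in the first and third sums of (2). In the second and fourth, exactly one of $\ell,\ell'$ is even, and the two choices turn $1/4$ into $1/2$. Again the terms agree. ∎

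Set $W_{0,2}(x,x_1)=F_{0,2}(x,x_1)+\frac1{2(x-x_1)^2}$, expanded in $|x|<|x_1|$, and set $W_{g,n}=F_{g,n}$ otherwise. For $(g,n)\ne(0,0)$ define

$$\begin{aligned}Q_{g,n}(x;x_I)&=F_{g-1,n+2}(x,x,x_I)+\sum W_{g_1,|I_1|+1}(x,x_{I_1})\,W_{g_2,|I_2|+1}(x,x_{I_2})\\&=2y\,W_{g,n+1}+Q'_{g,n}.\end{aligned}$$

The sum is that of (4) without the prime. Call $2g-2+n$ the *level* of $F_{g,n}$. Then $Q'_{g,n}$ involves only amplitudes of lower level than $F_{g,n+1}$.

**Lemma 2.** *The separated equations are equivalent to (3) together with*

$$[\,p\,Q_{g,n}\,]_-=0\qquad\text{for all }(g,n)\ne(0,0).\tag{6}$$

*Proof.* Put $W=\Delta/(\hbar p)+a+\phi\mathcal F$. Completing the square gives

$$Z^{-1}TZ=\hbar p\,\big(W^2+\phi^2\mathcal F+\Omega(x,x)\big)+(K-\Delta^2/p)/\hbar .\tag{7}$$

We take Taylor coefficients in $u$ by applying the derivations $\phi(x_1),\dots,\phi(x_n)$ and setting $u=0$. For $|x|<|x_1|$,

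$$\phi(x_1)a(x)=\frac1{2e}\sum_{\ell\in\Lambda}\ell\,x^{\ell/e-1}x_1^{-\ell/e-1}=\frac1{2(x-x_1)^2}+\Omega(x,x_1).\tag{8}$$

So the $n$-th Taylor coefficient of $W$ is $\sum_g\hbar^{2g-1+n}W_{g,n+1}$. By the Leibniz rule, the $n$-th Taylor coefficient of (7) at order $\hbar^{2g-1+n}$ is $pQ_{g,n}$. The one exception is $(g,n)=(0,0)$, where it is $pf_{0,1}^2+2\Delta f_{0,1}+K$. ∎

**Proof of (a).** Write $f=f_{0,1}=O(x^{-1-1/e})$. Equation (3) says that $c=pf^2+2\Delta f+K$ is a polynomial. By (1), $c=O(x^{s-1})$ and $py=\Delta+pf\sim\Delta$. Also $(py)^2=\Delta^2-pK+pc$, which is a polynomial by (1).

Conversely, let $\deg c<s$. Then $p(c-K)$ has lower degree than $\Delta^2$, so $\Delta^2+p(c-K)$ has a square root $py\in\Delta\,(1+x^{-1}\mathbb C[[x^{-1}]])$. The series $f=y-\Delta/p=(c-K)/(py+\Delta)$ lies in $x^{-1-1/e}\mathbb C[[x^{-1}]]$, as required, and solves (3). ∎

## 4. Existence

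Define $F_{g,n}$ by (5), and define $f_{g,n}$, $W_{g,n}$, $Q_{g,n}$ from it as above. Let $V$ be the space of odd meromorphic 1-forms on $\Sigma$ with zero $A$-periods and poles only at the points $\alpha$.

**Step 1: the recursion in terms of $Q'$.** We have

$$B(z,z')+B(\bar z,z')=\frac{dx\,dx'}{(x-x')^2},$$

because the difference of the two sides is an even holomorphic form in $z$, and so descends to $\mathbb P^1$. Hence the odd part of $B$, in either variable, is

$$b=B-\frac{dx\,dx'}{2(x-x')^2}=W_{0,2}\,dx\,dx',$$

and $B(z,\bar z)=-F_{0,2}(x,x)\,dx^2$. We claim that at every positive level, $\omega_{g,n+1}\in V^{\otimes(n+1)}$ and

$$\omega_{g,n+1}(z_0,z_I)=-\sum_\alpha\operatorname*{Res}_{z=\alpha}\Big(\int_\alpha^zb(\cdot,z_0)\Big)\frac{Q'_{g,n}\,dx}{2y}\;dx_1\cdots dx_n.\tag{9}$$

Argue by induction on the level. In the primed sum of (4), split each factor $B$ into its even and odd parts. All other factors are odd. The mixed products cancel in pairs. Products of two even parts occur only for $(g,n)=(0,2)$, and have no residue because $dx/y$ is holomorphic at $\alpha$. The rest of the bracket is $-Q'_{g,n}\,dx^2\,dx_1\cdots dx_n$. Since $\int_{\bar z}^zB=2\int_\alpha^zb$, this proves (9).

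Each residue in (9) is a finite sum of tensor products. Their factors are elements of $V$ from lower levels, or Taylor coefficients of $b(z,\cdot)$ at $z=\alpha$, which also lie in $V$. This completes the induction.

**Step 2: expansions and regularity.** Use the coordinate $t=x^{-1/e}$ at infinity. A form in $V$ is holomorphic there, and is odd in $t$ if $e=2$. So it expands in the forms $x^{-\ell/e-1}dx$ with $\ell\in\Lambda$. The same holds in both variables for

$$f_{0,2}\,dx\,dx'=B-\frac{dt\,dt'}{(t-t')^2}.$$

Indeed, this is holomorphic, and for $e=2$ it is odd because $b$ and (8) are. Thus every $f_{g,n}$ is a convergent series of the required shape.

The forms in $V$, and the form $F_{0,2}\,dx\,dx'=B-dx\,dx'/(x-x')^2$, have zero $A$-periods and no poles on the first sheet off the cuts. This is regularity.

**Step 3: the poles cancel.** Now let $t$ be a coordinate at $\alpha$ with $\bar t=-t$. Then

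$$\int_\alpha^zb(\cdot,z_0)=\frac{t\,dt_0}{t_0^2-t^2}+\text{holomorphic},\qquad \operatorname*{Res}_{t=0}\frac{t}{t_0^2-t^2}\,\frac{dt}{t^{2k}}=\frac1{t_0^{2k}}\quad(k\ge1).$$

So the residue in (9) reproduces the polar part of the odd form $Q'_{g,n}\,dx/2y$. Therefore

$$\frac{Q_{g,n}\,dx}{2y}=W_{g,n+1}\,dx+\frac{Q'_{g,n}\,dx}{2y}$$

is holomorphic at each $\alpha$. This is also true for $(g,n)=(0,1)$, where the form is $b/dx_1$. Multiplying by $2qw/dx$, which is holomorphic at $\alpha$, shows that $pQ_{g,n}$ is holomorphic at $\alpha$.

The function $pQ_{g,n}=2qw\,W_{g,n+1}+pQ'_{g,n}$ is even, hence rational in $x$. By Step 1, its only other possible finite poles are $x_1,\dots,x_n$. So it is holomorphic in the disc $|x|<\min_i|x_i|$, which is the whole plane if $n=0$.

For large $\rho$, all our series converge absolutely in $\rho<|x|<\min_i|x_i|$. Hence the series in (6) is the Laurent expansion of this function there, and it has no negative powers. This proves (6).

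The $\omega_{g,n}$ are symmetric (see the appendix), so by Step 2 they define a regular state. Lemmas 2 and 1 now give (b). ∎

## 5. Uniqueness

**Lemma 3.** *Let $\delta=P(x)/(qw)$, with $P$ a polynomial and $\delta=O(x^{-1-1/e})$. If $\delta\,dx$ has zero $A$-periods and no pole over the zeros of $q$, then $\delta=0$.*

*Proof.* The form $dx/w$ has no finite poles, so neither has $\delta\,dx$. The decay makes $\delta\,dx$ holomorphic over infinity. A holomorphic form with zero $A$-periods vanishes. ∎

**Proof of (c).** Suppose two regular solutions with the same $y$ differ. Let $\delta\neq0$ be the difference of their amplitudes $F_{g,n+1}$ at the lowest level where this happens. They have the same $Q'_{g,n}$, so (6) gives $[qw\,\delta]_-=0$. Hence, for fixed $x_I$, the function $qw\,\delta$ is a polynomial in $x$.

The zeros of $q$ lie off the cuts. By regularity $\delta$ has no pole over them on the first sheet, and by oddness it has none on the second. Lemma 3 gives $\delta=0$, a contradiction. ∎

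## 6. Agreement with the formulation in [1]

This section only compares statements and is not used in the proof.

**The separated equations.** Apply $\phi(x_2)\cdots\phi(x_n)$ to $[T(x_1)]_-Z=0$ and set $u=0$. The result is the equation of [1, Proposition 3.4] for $e=1$, and of [1, Proposition 4.4] for $e=2$.

To see this, put $\theta=1-1/e$. Twice (8) equals $\partial_{x_1}\big((x_1/x)^\theta/(x-x_1)\big)$. For a series $k$ in the powers $x^{\theta+m}$, $m\in\mathbb Z$, the geometric series gives

$$\Big[\frac{(x_i/x)^\theta\,k(x)}{x-x_i}\Big]_-=\frac{[(x_i/x)^\theta k(x)]_--[k]_-(x_i)}{x-x_i}.$$

So the terms linear in $a$ produce the difference quotients of [1]. For $e=2$, the term $\hbar pa^2$ produces their $\frac{\hbar p_0}8x_1^{-1}x_i^{-3/2}x_j^{-3/2}$. Their integration constants $C_{n-1}$ vanish, since every other term tends to zero as $x_1\to\infty$.

**The hypotheses of (c).** The absence of poles off the cuts is assumed explicitly in [1]. The other conditions are used in the contour integrals of [1, §§3.2.2–3.2.3], where the $A$-periods are dropped and a remainder divided by $q\sqrt\sigma$ is discarded.

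For $e=2$, [1] does not set the even modes to zero at the outset. Instead it takes the regular parts to be polynomials in $x$ rather than in $\sqrt x$: explicitly for the disc, and tacitly in the contour argument. Section 5 works equally well under that assumption, since it needs only that $qw\,\delta$ be a polynomial in $x$.

**The choice of curve.** In [1], the polynomial $c$ is selected by prescribing the number of cuts and the $A$-periods of $y\,dx$. The theorem applies however $c$ is selected.

## Appendix. Symmetry of the $\omega_{g,n}$

This fact is standard [7]. The argument below is adapted from Kontsevich and Soibelman [8].

The recursion depends on $p,q$ only through $y$, so we may take them coprime. Then $q$ does not vanish at any $\alpha$. Write $\operatorname{res}$ for the coefficient of $x^{-1}$. Steps 1–3 did not use $\Delta$, $K$ or full symmetry, so

$$\operatorname{res}\,vQ_{g,n}=0\qquad\text{for all }v\in p\,\mathbb C[x].\tag{10}$$

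Put $j=\phi+a=\sum j_kx^{-k-1}$ and ${:}j^2{:}+\Omega(x,x)=\sum L_mx^{-m-2}$. This is a free boson, twisted if $e=2$, in which case $\Omega(x,x)=1/(16x^2)$. Its textbook commutation relations [9, §1.9] are

$$[j_k,j_{k'}]=\tfrac k2\,\delta_{k+k',0},\qquad [L_m,j_k]=-k\,j_{m+k},\qquad [L_m,L_{m'}]=(m-m')L_{m+m'}\quad(m,m'\ge-1).$$

For $v,\tilde v\in p\,\mathbb C[x]$, set $\mathcal L_v=\operatorname{res}\,v\big({:}j^2{:}+\Omega(x,x)+2yj/\hbar\big)$ and $\hat v=v'\tilde v-v\tilde v'$. These relations give

$$[\mathcal L_v,\mathcal L_{\tilde v}]=\mathcal L_{\hat v}+\hbar^{-2}\operatorname{res}\,\hat v\,y^2=\mathcal L_{\hat v},\tag{11}$$

because $p^2$ divides $\hat v$ and $p^2y^2$ is a polynomial.

Let $\chi\ge1$, and assume symmetry at all levels below $\chi$. Then we can form

$$Y=\exp\sum_{0\le2g-2+n<\chi}\hbar^{2g-2+n}\mathcal F_{g,n},\qquad E_v=Y^{-1}(\mathcal L_vY).$$

As in Lemma 2, the $n$-th Taylor coefficient of $E_v$ at order $\hbar^{2g-2+n}$ is $\operatorname{res}\,vQ_{g,n}$ with all amplitudes of level $\ge\chi$ deleted. There is no $(0,0)$ term. By (10),

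$$E_v=\hbar^{\chi-1}\varepsilon_v+O(\hbar^\chi),$$

where $\varepsilon_v$ has Taylor coefficients $-2\operatorname{res}\,vy\,W_{g,n+1}$, with $2g-1+n=\chi$.

Let $D_v=2\operatorname{res}\,vy\,\phi$. Since $Y$ contains no negative powers of $\hbar$, the Leibniz rule gives

$$Y^{-1}\mathcal L_v\mathcal L_{\tilde v}Y=Y^{-1}\mathcal L_v(YE_{\tilde v})=\hbar^{\chi-2}D_v\varepsilon_{\tilde v}+O(\hbar^{\chi-1}).$$

But $E_{\hat v}=O(\hbar^{\chi-1})$, so (11) forces $D_v\varepsilon_{\tilde v}=D_{\tilde v}\varepsilon_v$.

Define functionals on $V$ by $\lambda_v(\delta\,dx)=\operatorname{res}\,vy\,\delta$. The last identity says that, at level $\chi$, every $\lambda_v\otimes\lambda_{\tilde v}$ annihilates

$$\omega_{g,n+1}(z_0,z_1,z_2,\dots)-\omega_{g,n+1}(z_1,z_0,z_2,\dots).$$

If all $\lambda_v$ annihilate $\delta\,dx\in V$, then $[qw\,\delta]_-=0$, so $\delta=0$ by Lemma 3. Thus the $\lambda_v$ separate points of $V$, and their products separate points of $V\otimes V$. Hence $\omega_{g,n+1}$ is symmetric in $z_0,z_1$. It is symmetric in $z_1,\dots,z_n$ by (4), which completes the induction. ∎
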